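\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}

\title[A sumset Descartes rule]{Iterated sumsets and a Descartes rule for real polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W\subset\R^n$ be finite and let $mW$ be its $m$-fold sumset. We bound the number of nondegenerate positive solutions of a real polynomial system supported on $W$ in terms of the cardinalities $|mW|$ alone. If $|mW|\le m^d|W|$ and $m\ge\exp(Cd\log^5d)$, with $C$ an absolute constant, then there are at most $|mW|$ such solutions. If $W$ spans $\R^n$ and $|W+W|\le K|W|$, then their maximal number has order exactly $|W|$, with constants depending only on $K$. For such supports the conjecture of Itenberg and Roy is therefore true up to a constant factor. Bihan proposed that a multivariate Descartes bound should involve sumsets, and introduced the discrete mixed volume as a bound for tropical systems. We show that this quantity can be negative in dimension three, and we replace it by a Hilbert function which bounds the number of tropical solutions in every dimension. For supports without additive structure our results do not improve on Khovanskii's bound.
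\end{abstract}

\maketitle

\section{Introduction}

Descartes' rule bounds the number of positive roots of a polynomial in one variable by the size of its support, whatever the degree. One would like a bound of the same quality for a system $f_1=\cdots=f_n=0$, where
$$f_i(x)=\sum_{w\in W_i}c_{i,w}x^w,\qquad c_{i,w}\in\R,\quad x\in\R_{>0}^n,$$
and each $W_i\subset\R^n$ is finite. A solution is \emph{nondegenerate} when the Jacobian matrix is invertible there. We write $\Xi(W_1,\ldots,W_n)$ for the largest number of nondegenerate positive solutions over all choices of coefficients, and $\Xi(W)$ when all supports equal $W$.

Kouchnirenko conjectured the bound $\prod_i(|W_i|-1)$. It fails for two trinomials~\cite{Ha,LRW}. Itenberg and Roy~\cite{IR} conjectured that $\Xi$ equals the largest number $T$ of positive solutions obtainable by combinatorial patchworking. This is also false~\cite{LW}. Khovanskii~\cite{Kho} proved that $\Xi(W)\le2^{O(|W|^2)}$. For $|W|=n+k+1$, his bound was lowered to a constant times $2^{k(k-1)/2}n^k$ in~\cite{BS}, and the constant was improved in~\cite{WW}. Systems with $\binom{n+k}{n}$ positive solutions were constructed in~\cite{Bi2,WW}. For integer exponents one also has Bernstein's bound~\cite{Be}, but a volume can be arbitrarily large compared with the number of monomials.

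Bihan~\cite{Bi} suggested that the missing information is in the sumsets. For $I\subset[n]=\{1,\ldots,n\}$ put $W_I=\sum_{i\in I}W_i$, with $W_\emptyset=\{0\}$. He introduced the \emph{discrete mixed volume}
$$D(W_1,\ldots,W_n)=\sum_{I\subset[n]}(-1)^{n-|I|}|W_I|$$
as a bound for tropical systems and for systems obtained by patchworking. He also noted that it does not bound $\Xi$. This leaves the question of how sumsets control the solutions of arbitrary real systems.

Our main result is such a bound. Write $mW=W+\cdots+W$ ($m$ terms). Logarithms are natural unless a base is shown.

\begin{thm}\label{T:main}
There is an absolute constant $C$ with the following property. Let $W\subset\R^n$ be finite, let $d\ge3$, and let $m\ge\exp(Cd\log^5d)$ be an integer. If $|mW|\le m^d|W|$, then
$$\Xi(W)\le|mW|.$$
\end{thm}

The statement involves neither the dimension nor the degree. It applies to every support, since the hypothesis holds with $d=\max(3,|W|)$. That choice gives $\Xi(W)\le\exp(O(|W|^2\log^5|W|))$, which is Khovanskii's bound up to logarithms in the exponent. In general the number of monomials is replaced by the growth exponent $d$, which can stay bounded while $|W|$ tends to infinity. When slow growth is already visible in sumsets of small order, the bound is linear in the number of monomials, as it is in one variable.

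\begin{thm}\label{T:linear}
There is an absolute constant $C_1$ with the following property. Let $\lambda\ge3$, and assume that $|\ell W|\le e^\lambda|W|$ for some integer $\ell\ge C_1\lambda\log\lambda$. Then
$$\Xi(W)\le\exp(C_1\lambda^2\log^2\lambda)\,|W|.$$
\end{thm}

The set $W_{[n]}$ contains a translate of each $W_i$, so $\Xi(W_1,\ldots,W_n)\le\Xi(W_{[n]})$. Both theorems thus apply to systems with distinct supports. For a common support with small doubling they give the right order of magnitude.

\begin{thm}\label{T:doubling}
If $W$ affinely spans $\R^n$ and $|W+W|\le K|W|$, then
$$16^{-K}|W|\le T(W,\ldots,W)\le\Xi(W)\le\exp\big(O(K^8\log^4(2K))\big)\,|W|.$$
\end{thm}

Thus, for supports of bounded doubling, patchworking is optimal up to a constant factor. Moreover, if $n\ge2$, $K\le(\log|W|)^{1/9}$ and $|W|$ is large, then $\Xi(W)\le|W|^{1+o(1)}$. In particular Kouchnirenko's inequality holds for these supports and all coefficients.

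We then return to tropical systems. The discrete mixed volume turns out not to be a valid bound when $n=3$. In Example~\ref{E:negative} it equals $-12$, while a tropical system with the same supports has at least $41$ nondegenerate solutions. This contradicts Theorems 1.1, 1.2(1) and 1.3 in the version of~\cite{Bi} cited here. To correct it, let $V(S)$ be the complex span of the monomials with exponents in $S$, and put
$$H(W_1,\ldots,W_n)=\min_{f_i\in V(W_i)}\ \dim\Big(V(W_{[n]})\Big/\sum_{i=1}^nf_i\,V(W_{[n]\setminus\{i\}})\Big).$$

\begin{thm}\label{T:tropical}
A tropical system with supports $W_1,\ldots,W_n$ has at most $H(W_1,\ldots,W_n)$ nondegenerate solutions, and
$$H(W_1,\ldots,W_n)\le\min\Big(|W_{[n]}|,\ \prod_{i=1}^n(|W_i|-1)\Big).$$
If $n=2$ and $|W_1|,|W_2|\ge2$, then $H(W_1,W_2)=D(W_1,W_2)$.
\end{thm}

The principal conclusion of~\cite{Bi}, that Kouchnirenko's bound holds for tropical systems, therefore stands.

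The real bounds combine two known methods. The first is Khovanskii's use of Rolle's theorem~\cite{Kho}. Proposition~\ref{P:rolle}, which treats supports given inside a progression, is a variant of his theorem. The second is the approach of Ruzsa~\cite{Ru} and Chang~\cite{Ch} to Freiman's theorem. Proposition~\ref{P:cover} is a structure theorem for sets of polynomial growth, of the kind surveyed by Sanders~\cite{Sa}. We prove both propositions in the form we need. What is new, to our knowledge, is the bound for real solutions by sumset cardinalities, with no structure supplied in advance. The proof of Theorem~\ref{T:tropical} uses the generic displacement of~\cite{CE,Bi}.

We stress a limitation. The most important question in this area is the true growth of $\Xi(W)$ in terms of $|W|$ alone, and we do not settle it. When the elements of $W$ satisfy no additive relations, our bounds are slightly weaker than those of~\cite{Kho,BS,WW}.

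Section~\ref{S:patch} recalls tropical systems and patchworking. Sections~\ref{S:rolle} and~\ref{S:growth} contain the two propositions just mentioned. The real bounds are deduced in Section~\ref{S:real}, and Section~\ref{S:discrete} deals with the discrete mixed volume.

\section{Tropical systems and combinatorial patchworking}\label{S:patch}

A tropical system with supports $W_1,\ldots,W_n$ is given by height functions $h_i:W_i\to\R$. We call $X\in\R^n$ a \emph{nondegenerate solution} if, for each $i$, the minimum of
$$w\longmapsto h_i(w)+\langle w,X\rangle,\qquad w\in W_i,$$
is attained at exactly two points $u_i,u_i'$, and the vectors $u_i'-u_i$ are linearly independent. The parallelotope $Q_X=\sum_i[u_i,u_i']$ is the \emph{mixed cell} dual to $X$. In~\cite{Bi} the minimum may also be attained at interior points of these segments. A small generic change of the heights removes such ties without losing solutions, so the maximal count is the same.

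Now choose signs $s_{i,w}=\pm1$. The solution $X$ is \emph{positive} if $s_{i,u_i}\ne s_{i,u_i'}$ for all $i$. The number $T(W_1,\ldots,W_n)$ is the largest number of positive tropical solutions over all heights and signs. Patchworking~\cite{St} gives
\begin{equation}\label{E:patch}
T(W_1,\ldots,W_n)\le\Xi(W_1,\ldots,W_n).
\end{equation}
To see this, take $f_i=\sum_ws_{i,w}t^{h_i(w)}x^w$ and substitute $x=t^X\xi$. After dividing by suitable powers of $t$, the system tends as $t\to0$ to the binomial system $\xi^{u_i}=\xi^{u_i'}$. Its solution $(1,\ldots,1)$ is nondegenerate, so it persists for small $t>0$.

\begin{lemma}\label{L:lower}
If $W$ affinely spans $\R^n$, some tropical system with all supports equal to $W$ has at least $|W|-n$ nondegenerate solutions. Moreover, $T(W,\ldots,W)\ge2^{-n}(|W|-n)$.
\end{lemma}

\begin{proof}
A small generic perturbation $h$ of $w\mapsto\|w\|^2$ induces a triangulation with vertex set $W$. Order its $n$-simplices so that each one after the first shares a facet with an earlier one. Each then adds at most one new vertex, so there are at least $|W|-n$ of them. For each such simplex $\sigma$ there is a point $X_\sigma$ at which $h(w)+\langle w,X_\sigma\rangle$ is minimal exactly on the vertices of $\sigma$. These points are distinct.

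Put $h_i(w)=h(w)+\varepsilon\langle w,v_i\rangle$ with $v_1,\ldots,v_n$ generic, and write $X=X_\sigma+\varepsilon Y$. For bounded $Y$ and small $\varepsilon>0$, the system in $Y$ is the one supported on the vertices of $\sigma$ with heights $\langle w,v_i\rangle$. The mixed volume of $n$ copies of $\sigma$ is positive, so this generic system has a mixed cell. We obtain a nondegenerate solution near each $X_\sigma$.

Finally, choose all signs independently and uniformly at random. Each solution is positive with probability $2^{-n}$, which gives the second claim.
\end{proof}

\section{Supports contained in a progression}\label{S:rolle}

A \emph{progression} of rank $r$ in an abelian group is a set given in the form
$$P=\{a+k_1g_1+\cdots+k_rg_r:\ k_j\in\Z,\ 0\le k_j\le L_j\},$$
with integers $L_j\ge1$. Its \emph{volume} is $\vol P=\prod_j(L_j+1)$. It is \emph{proper} if $|P|=\vol P$.

\begin{prop}\label{P:rolle}
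If $W\subset\R^n$ lies in a progression $P$ of rank $r$, then $\Xi(W)\le2^{4r^2}\vol P$.
\end{prop}

Fix the box $Q=\prod_j[0,L_j]\subset\R^r$. A function of $y\in\R^r$ \emph{has type $\delta$} if it is a real linear combination of the functions $e^{\langle k,y\rangle}$, where $k$ runs over the integer points of the dilate $\delta Q$. Constants have every type.

\begin{lemma}\label{L:rolle}
Let $0\le j<r$. Let $G_1,\ldots,G_{r-j}$ have positive integer types $\delta_1,\ldots,\delta_{r-j}$, and let $\psi_1,\ldots,\psi_j$ be affine functions on $\R^r$. Let $\Delta$ be an integer with $\Delta\ge\max(2,\sum_i\delta_i)$. Then the system $G=\psi=0$ has at most
$$r!\,L_1\cdots L_r\cdot\delta_1\cdots\delta_{r-j}\cdot\prod_{i=0}^{j-1}(2^i\Delta+1)$$
nondegenerate solutions in $\R^r$.
\end{lemma}

\begin{proof}
For $j=0$ this is Bernstein's theorem in the variables $e^{y_1},\ldots,e^{y_r}$. Let $j\ge1$, and let $S$ be a finite set of nondegenerate solutions. They persist when small constants are added to the equations. By Sard's theorem we may therefore assume that $0$ is a regular value of $(G,\psi_1,\ldots,\psi_{j-1})$. Its zero set is a smooth curve $\Gamma$, closed in $\R^r$.

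Let $J$ be the Jacobian determinant of $(G,\psi_1,\ldots,\psi_j)$. Differentiation preserves types and multiplication adds them, so $J$ has type $\Delta$. Expanding along the last row shows that $J|_\Gamma$ is the derivative of $\psi_j$ along a nowhere vanishing tangent field of $\Gamma$.

Put $\rho(y)=\sum_l(e^{y_l}+e^{-y_l})$. Choose a regular value $R$ of $\rho|_\Gamma$ which exceeds the values of $\rho$ on $S$. The set $\Gamma\cap\{\rho\le R\}$ is a finite union of circles and closed arcs, and the number of arcs is $\frac12|\Gamma\cap\{\rho=R\}|$.

Consider an open interval of this set bounded by consecutive points of $S$. The function $\psi_j$ vanishes at its ends and is not constant on it, because the points of $S$ are nondegenerate. Hence $J$ takes both signs on the interval. A circle carrying $s\ge1$ points of $S$ contains $s$ such intervals, and an arc contains $s-1$. If $\varepsilon$ is a sufficiently small regular value of $J|_\Gamma$, each interval contains a point where $J=\varepsilon$. Therefore
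$$|S|\le|\Gamma\cap\{J=\varepsilon\}|+\tfrac12|\Gamma\cap\{\rho=R\}|.$$

Both sets on the right consist of nondegenerate solutions of systems with $j-1$ affine equations. The additional equation is $J-\varepsilon=0$, of type $\Delta$, in the first case. It is $e^{y_1+\cdots+y_r}(\rho-R)=0$, of type $2$, in the second. In both systems the types add up to at most $2\Delta$. By induction,
$$|S|\le r!\,L_1\cdots L_r\cdot\delta_1\cdots\delta_{r-j}\cdot\big(\Delta+\tfrac12\cdot2\big)\prod_{i=0}^{j-2}(2^{i+1}\Delta+1),$$
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:rolle}]
Divide the equations by $x^a$. If $g_1,\ldots,g_r$ do not span $\R^n$, the resulting equations are invariant under a one-parameter subgroup, and no solution is nondegenerate. Otherwise $n\le r$, and
$$x\longmapsto y=(\langle g_l,\log x\rangle)_{1\le l\le r}$$
is a diffeomorphism of $\R^n_{>0}$ onto a linear subspace of $\R^r$. This subspace is cut out by $k=r-n$ independent linear forms $\psi_1,\ldots,\psi_k$.

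Choose one representation in $P$ for each element of $W$. Then $x^{-a}f_i(x)=G_i(y)$ with $G_i$ of type $1$, and nondegenerate solutions of $f=0$ give nondegenerate solutions of $G=\psi=0$. Lemma~\ref{L:rolle} with $\Delta=n+1$ bounds their number by
$$r!\,2^{k(k-1)/2}(n+2)^k\vol P\le2^{4r^2}\vol P.\qedhere$$
\end{proof}

\section{Sets with slowly growing sumsets}\label{S:growth}

A \emph{Freiman isomorphism of order $s$} between subsets of abelian groups is a bijection under which two sums of $s$ elements are equal exactly when their images are. For $\theta\in\R$, let $\|\theta\|$ be the distance from $\theta$ to $\Z$. We use four standard results, all found in~\cite[Chapters 2, 4 and 5]{TV}.

\begin{enumerate}
\item \emph{Ruzsa's triangle inequality.} Finite nonempty sets satisfy $|X-Y|\,|Z|\le|X+Z|\,|Y+Z|$.
\item \emph{Ruzsa's modelling lemma.} Let $B$ be a finite nonempty subset of a torsion-free abelian group, and let $p>2s|sB-sB|$ be a prime. Some $B'\subset B$ with $|B'|\ge|B|/s$ is Freiman isomorphic of order $s$ to a subset of $\Z/p\Z$.
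\item \emph{Chang's lemma.} Let $E\subset\Z/p\Z$ have density $\alpha>0$, and put $\mu(\gamma)=|E|^{-1}\sum_{x\in E}e^{2\pi i\gamma x/p}$. There are $\gamma_1,\ldots,\gamma_b\in\Z/p\Z$, with $1\le b=O(\log(2/\alpha))$, such that every $\gamma$ with $|\mu(\gamma)|\ge1/2$ is a combination of them with coefficients in $\{-1,0,1\}$.
\item \emph{Progressions in Bohr sets.} If $0<\eta<1/2$, the set of $x\in\Z/p\Z$ with $\|\gamma_jx/p\|<\eta$ for $j=1,\ldots,b$ contains a proper progression of rank at most $b$ with at least $(\eta/b)^bp$ elements.
\end{enumerate}

\begin{prop}\label{P:cover}
There is an absolute constant $C_0$ with the following property. Let $B\subset\R^n$ be finite and nonempty, let $\lambda\ge3$, and assume that $|\ell B|\le e^\lambda|B|$ for some integer $\ell\ge C_0\lambda\log\lambda$. Then $B$ lies in a progression of rank $O(\lambda\log\lambda)$ and volume at most $e^{O(\lambda\log\lambda)}|B|$.
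\end{prop}

\begin{proof}
All implied constants in this proof are independent of $C_0$. Translate $B$ so that $0\in B$. By (1) with $Z=B$,
\begin{equation}\label{E:diff}
|iB-jB|\le e^{2\lambda}|B|\qquad\text{for }i,j\le\ell-1.
\end{equation}

\emph{Step 1: a large progression inside a difference set.}
Put $h=\lceil5\lambda\rceil$ and $s=4h$. For $C_0$ large we have $s\le\ell-1$. Choose a prime $p$ with
$$2se^{2\lambda}|B|<p\le4se^{2\lambda}|B|.$$
By~\eqref{E:diff} and (2), some $B'\subset B$ is Freiman isomorphic of order $s$ to a set $E\subset\Z/p\Z$ of density
$$\alpha\ge\frac{1}{64h^2e^{2\lambda}}.$$
Since $h\ge15$ and $e^{2\lambda}\le(3/2)^h$, we have $4^{1-h}<\alpha$.

Take $\gamma_1,\ldots,\gamma_b$ from (3), so that $b=O(\lambda)$. Suppose that $\|\gamma_jx/p\|<1/(4b)$ for all $j$. The number of ways of writing $x$ as a sum of $h$ elements of $E$ minus a sum of $h$ elements of $E$ is
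$$\frac{|E|^{2h}}p\sum_{\gamma\in\Z/p\Z}|\mu(\gamma)|^{2h}\cos(2\pi\gamma x/p).$$
The term $\gamma=0$ equals $1$. Every term with $|\mu(\gamma)|\ge1/2$ is positive, because $\|\gamma x/p\|<1/4$ for such $\gamma$. By Parseval's identity, the remaining terms have total absolute value at most
$$4^{1-h}\sum_\gamma|\mu(\gamma)|^2=4^{1-h}/\alpha<1.$$
Hence $x\in hE-hE$. By (4), the set $hE-hE$ contains a proper progression of rank at most $b$ with at least $(4b^2)^{-b}p$ elements.

An isomorphism of order $4h$ between $E$ and $B'$ induces one of order $2$ between $hE-hE$ and $hB'-hB'$. The latter carries proper progressions to proper progressions with the same side lengths. We obtain a proper progression $P\subset hB-hB$ of rank at most $b$ such that
\begin{equation}\label{E:size}
(4b^2)^{-b}|B|\le|P|\le e^{2\lambda}|B|.
\end{equation}

\emph{Step 2: covering $B$.}
Call a sequence $x_1,\ldots,x_u$ in $B$ \emph{independent} if the $2^u|P|$ sums
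$$z+\varepsilon_1x_1+\cdots+\varepsilon_ux_u,\qquad z\in P,\quad\varepsilon_i\in\{0,1\},$$
are distinct. These sums lie in $(h+u)B-hB$. If $h+u\le\ell-1$, then~\eqref{E:diff} and~\eqref{E:size} give
$$u\le u_0:=\log_2\big(e^{2\lambda}(4b^2)^b\big)=O(\lambda\log\lambda).$$
Choose $C_0$ so large that $h+u_0+1\le\ell-1$. Then no independent sequence has length $\lfloor u_0\rfloor+1$, and hence none is longer.

Take an independent sequence $x_1,\ldots,x_u$ of maximal length, and let $x\in B$. Appending $x$ creates a coincidence between a sum which uses $x$ and one which does not. Thus
$$B\subset P-P+\sum_{i=1}^u\{-x_i,0,x_i\}.$$
The right side is a progression of rank at most $b+u_0$ and volume at most $2^b3^{u_0}|P|$. The result follows from~\eqref{E:size}.
\end{proof}

\section{Sumset bounds for real systems}\label{S:real}

\begin{proof}[Proof of Theorem~\ref{T:linear}]
Apply Proposition~\ref{P:cover} to $W$, and then apply Proposition~\ref{P:rolle}.
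\end{proof}

To remove the multiplicative constant, we apply Theorem~\ref{T:linear} to a sumset of $W$. We choose its order so that the growth is slow there, but not much slower over a long subsequent range. That subsequent growth pays for the constant.

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume $|W|\ge2$. Put $\ell=\lceil C_2d^2\rceil$ and $\Lambda=4d\log\ell$. Choose the absolute constant $C_2$ so large that $\ell\ge41$ and $\ell\ge C_1\Lambda\log\Lambda$ for every $d\ge3$. Then $\log\ell=O(\log d)$ and $\Lambda=O(d\log d)$.

Let $N=\lfloor\log m/\log\ell\rfloor$, which is positive when $C$ is large. Define
$$\lambda_i=\log\frac{|\ell^{i+1}W|}{|\ell^iW|},\qquad0\le i<N.$$
Finite nonempty subsets of $\R^n$ satisfy $|X+Y|\ge|X|+|Y|-1$. Hence $|\ell B|\ge\ell|B|/2$ whenever $|B|\ge2$, and so $\lambda_i\ge\log(\ell/2)\ge3$. The hypothesis gives
$$\sum_{i<N}\lambda_i\le d\log m\le2dN\log\ell.$$
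Consequently $\lambda_i\le\Lambda$ for some $i<N/2$.

Put $q=\lceil\log_2\Lambda\rceil$ and $L=\lfloor N/(2q+2)\rfloor$. Start from an index $i<N/2$ with $\lambda_i\le\Lambda$. Whenever some $i'$ with $i<i'<i+L$ satisfies $\lambda_{i'}<\lambda_i/2$, replace $i$ by $i'$. Since every $\lambda_i$ is at least $3$, at most $q$ replacements occur. Throughout the process $i+L\le N/2+(q+1)L\le N$, so all the indices considered are admissible.

Let $i$ be the final index, and put $\lambda=\lambda_i$ and $B=\ell^iW$. Then $3\le\lambda\le\Lambda$, and $\lambda_{i'}\ge\lambda/2$ for $i\le i'<i+L$. Since $\ell^{i+L}\le m$, we get
\begin{equation}\label{E:pay}
|mW|\ge e^{L\lambda/2}|B|.
\end{equation}
On the other hand, $B$ contains a translate of $W$, and $|\ell B|=e^\lambda|B|$ with $\ell\ge C_1\lambda\log\lambda$. Theorem~\ref{T:linear} gives
\begin{equation}\label{E:cost}
\Xi(W)\le\Xi(B)\le\exp(C_1\lambda^2\log^2\lambda)\,|B|.
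\end{equation}
By~\eqref{E:pay} and~\eqref{E:cost}, it suffices that $L\ge2C_1\Lambda\log^2\Lambda$. The right side is $O(d\log^3d)$, while $q$ and $\log\ell$ are both $O(\log d)$. The inequality therefore holds as soon as $\log m\ge Cd\log^5d$ with $C$ sufficiently large.
\end{proof}

We need three more classical facts~\cite[Chapters 2, 5 and 6]{TV}. The Pl\"unnecke--Ruzsa inequality states that $|W+W|\le K|W|$ implies $|iW-jW|\le K^{i+j}|W|$. Ruzsa's covering lemma states that for finite nonempty $X,Y$ there is a set $Z$ with $|Z|\le|X+Y|/|X|$ and $Y\subset Z+X-X$. Freiman's lemma states that a set $W$ which affinely spans $\R^n$ satisfies $|W+W|\ge(n+1)|W|-n(n+1)/2$.

\begin{proof}[Proof of Theorem~\ref{T:doubling}]
Since $|W|\ge n+1$, Freiman's lemma gives $K\ge(n+2)/2$. Lemma~\ref{L:lower} then yields
$$T(W,\ldots,W)\ge\frac{|W|-n}{2^n}\ge\frac{|W|}{2^n(n+1)}\ge4^{-n}|W|\ge16^{-K}|W|.$$
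The middle inequality of the theorem is~\eqref{E:patch}.

For the upper bound, apply the covering lemma to $X=W$ and $Y=2W-W$. We obtain a set $Z$ with $|Z|\le K^4$ and $2W-W\subset Z+W-W$. By induction, $\ell W-W\subset(\ell-1)Z+W-W$ for all $\ell\ge1$. Therefore
$$|\ell W|\le K^2\ell^{K^4}|W|.$$
Take $\lambda=C_3K^4\log(2K)$ and $\ell=\lceil C_1\lambda\log\lambda\rceil$. Then $\log\ell=O(\log C_3+\log(2K))$, so $K^2\ell^{K^4}\le e^\lambda$ when the absolute constant $C_3$ is large enough. Theorem~\ref{T:linear} completes the proof.
\end{proof}

\begin{remark}
The order $m$ in Theorem~\ref{T:main} cannot be bounded independently of $d$. The supports in~\cite{Bi2,WW} with $2n+1$ elements have $\Xi(W)\ge\binom{2n}{n}$, whereas $|mW|\le\binom{m+2n}{2n}$. For them, $\Xi(W)\le|mW|$ forces $m\ge cn$ with $c>0$ absolute. These supports have doubling at most $n+1$, so the constant in the upper bound of Theorem~\ref{T:doubling} must grow at least exponentially with $K$.
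\end{remark}

\section{Discrete mixed volume and tropical systems}\label{S:discrete}

\begin{example}\label{E:negative}
Let
$$B=\{0,1,2,3,7,11,15,19,20,21,22\},\qquad W=B\times\{0,1\}^2\subset\Z^3.$$
Adding $\{0,1,2,3\}$ to $B$ gives every integer from $0$ to $22$. Since $B=22-B$, we have $2B=\{0,\ldots,44\}$, and then $3B=\{0,\ldots,66\}$. From $|jW|=(j+1)^2|jB|$ we obtain
$$D(W,W,W)=16\cdot67-3\cdot9\cdot45+3\cdot4\cdot11-1=-12.$$
By Lemma~\ref{L:lower}, some tropical system with these supports has at least $41$ nondegenerate solutions, and $T(W,W,W)\ge6$.
\end{example}

The number $D$ is the Euler characteristic of the Koszul complex of $f_1,\ldots,f_n$ whose terms are the spaces $V(W_I)$. The number $H$ is the generic dimension of the last cokernel of this complex. Example~\ref{E:negative} shows that the other homology groups cannot be neglected.

\begin{proof}[Proof of Theorem~\ref{T:tropical}]
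We regard the monomial with exponent $w$ as the function $e^{\langle w,\zeta\rangle}$ of $\zeta\in\C^n$. Let $\mathcal X$ be the set of nondegenerate solutions of the tropical system with heights $h_1,\ldots,h_n$. For small $t>0$, put
$$f_i(\zeta)=\sum_{w\in W_i}t^{h_i(w)}e^{\langle w,\zeta\rangle}.$$
For $X\in\mathcal X$, the binomial system $e^{\langle u_i,\theta\rangle}+e^{\langle u_i',\theta\rangle}=0$ has a purely imaginary nondegenerate solution $\theta_X$. As in Section~\ref{S:patch}, the system $f=0$ has a nondegenerate solution
$$\zeta_X=X\log t+\theta_X+o(1).$$
We claim that, for small $t$, the evaluations at the points $\zeta_X$ are linearly independent on $V(W_{[n]})$.

For $v\in W_{[n]}$, let $h(v)$ be the minimum of $\sum_ih_i(w_i)$ over all decompositions $v=\sum_iw_i$ with $w_i\in W_i$. Put $\nu(X)=\min_v(h(v)+\langle v,X\rangle)$. This minimum is attained exactly at the vertices of $Q_X$.

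Fix a generic vector $\delta\in\R^n$. Each parallelotope $Q_X$ has a unique vertex $v_X$ at which $\delta$ is a combination of the outgoing edge vectors with positive coefficients. Consider the square matrix with entries
$$M_{X,X'}=t^{h(v_{X'})-\nu(X)}e^{\langle v_{X'},\zeta_X\rangle},\qquad X,X'\in\mathcal X.$$
As $t\to0$, the modulus of $M_{X,X'}$ tends to $1$ if $v_{X'}$ is a vertex of $Q_X$, and to $0$ otherwise.

Suppose that $X\ne X'$ and that $v=v_{X'}$ is a vertex of $Q_X$. Every vertex $w$ of $Q_{X'}$ satisfies
$$h(w)+\langle w,X'\rangle=h(v)+\langle v,X'\rangle,\qquad h(w)+\langle w,X\rangle\ge h(v)+\langle v,X\rangle.$$
Thus $\langle w-v,X-X'\rangle\ge0$. The outgoing edge vectors of $Q_{X'}$ at $v$ form a basis, and $\delta$ is a positive combination of them. It follows that $\langle\delta,X-X'\rangle>0$.

Order $\mathcal X$ by the values $\langle\delta,X\rangle$. Then $M$ tends to a triangular matrix whose diagonal entries have modulus $1$. Up to nonzero factors in its rows and columns, $M$ is a submatrix of the evaluation matrix. This proves the claim.

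Fix such a small $t$. The nondegenerate solutions $\zeta_X$, and the independence of their evaluations, persist under small changes of the coefficients. The minimum defining $H$ is attained on a dense open set of coefficients, so we may assume that our system attains it. Every evaluation vanishes on $\sum_if_iV(W_{[n]\setminus\{i\}})$. Hence $|\mathcal X|\le H$.

The inequality $H\le|W_{[n]}|$ is immediate. Multiplication maps $\bigotimes_iV(W_i)$ onto $V(W_{[n]})$. For nonzero $f_i$, it induces a surjection from $\bigotimes_i(V(W_i)/\C f_i)$ onto the quotient defining $H$. Therefore $H\le\prod_i(|W_i|-1)$.

Finally, let $n=2$ and $|W_1|,|W_2|\ge2$. The group generated by the supports is free abelian of finite rank, so its group algebra is a unique factorization domain. Take $f_1$ with full support. Monomials are units, so each irreducible factor of $f_1$ divides only the elements of a proper subspace of $V(W_2)$. Thus generic $f_1$ and $f_2$ are coprime.

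If $f_1g_2=f_2g_1$ with $g_i\in V(W_i)$, then $g_i=cf_i$ for some element $c$ of the group algebra. The Newton polytope of $cf_1$ lies in that of $f_1$, which forces $c$ to be constant. The map $(g_1,g_2)\mapsto f_1g_2-f_2g_1$ therefore has a one-dimensional kernel, and
$$H(W_1,W_2)=|W_1+W_2|-|W_1|-|W_2|+1=D(W_1,W_2).\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} D. N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem{Bi} F. Bihan, \emph{Irrational mixed decomposition and sharp fewnomial bounds for tropical polynomial systems}, arXiv:1410.7905, version of October 2014.

\bibitem{Bi2} F. Bihan, \emph{Polynomial systems with $\binom{n+k}{n}$ positive solutions}, arXiv:2612.02674.

\bibitem{BS} F. Bihan and F. Sottile, \emph{New fewnomial upper bounds from Gale dual polynomial systems}, Mosc. Math. J. 7 (2007), 387--407.

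\bibitem{CE} J. Canny and I. Emiris, \emph{A subdivision-based algorithm for the sparse resultant}, J. ACM 47 (2000), 417--451.

\bibitem{Ch} M.-C. Chang, \emph{A polynomial bound in Freiman's theorem}, Duke Math. J. 113 (2002), 399--419.

\bibitem{Ha} B. Haas, \emph{A simple counterexample to Kouchnirenko's conjecture}, Beitr\"age Algebra Geom. 43 (2002), 1--8.

\bibitem{IR} I. Itenberg and M.-F. Roy, \emph{Multivariate Descartes' rule}, Beitr\"age Algebra Geom. 37 (1996), 337--346.

\bibitem{Kho} A. G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.

\bibitem{LRW} T.-Y. Li, J. M. Rojas and X. Wang, \emph{Counting real connected components of trinomial curve intersections and $m$-nomial hypersurfaces}, Discrete Comput. Geom. 30 (2003), 379--414.

\bibitem{LW} T.-Y. Li and X. Wang, \emph{On multivariate Descartes' rule: a counterexample}, Beitr\"age Algebra Geom. 39 (1998), 1--5.

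\bibitem{Ru} I. Z. Ruzsa, \emph{Generalized arithmetical progressions and sumsets}, Acta Math. Hungar. 65 (1994), 379--388.

\bibitem{Sa} T. Sanders, \emph{The structure theory of set addition revisited}, Bull. Amer. Math. Soc. 50 (2013), 93--127.

\bibitem{St} B. Sturmfels, \emph{Viro's theorem for complete intersections}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 21 (1994), 377--386.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge Stud. Adv. Math. 105, Cambridge University Press, 2006.

\bibitem{WW} M. Wang and J. Wang, \emph{Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp bivariate five-monomial bound}, arXiv:2612.11382.

\end{thebibliography}
\end{document}
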